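\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[bookmarks=false]{hyperref}

\title[Proper proximality and von Neumann equivalence]{A short proof that proper proximality is a von Neumann equivalence invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\Mmix}{\mathcal M_{\rm mix}}
\newcommand{\bS}{\mathbb S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ovt}{\, \overline{\otimes}\,}
\newcommand{\actson}{{\, \curvearrowright \,}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ishan, Peterson, and Ruth that proper proximality passes between von Neumann equivalent groups. The proof compares two fundamental domains by an explicit identity inside the coupling, and then averages against an invariant state. It uses no operator spaces, crossed products, or induced actions.
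\end{abstract}

\maketitle

\section{Introduction}

A measure equivalence between two groups, in the sense of Gromov \cite{Gr93}, is a measure-preserving action of their product for which each factor has a fundamental domain of finite measure. Ishan, Peterson, and Ruth \cite{IPR} extended this notion by allowing the measure space to be non-commutative. In their setting, a fundamental domain for an action $\sigma$ of a group $\Gamma$ on a von Neumann algebra is a projection whose translates sum to $1$.

\begin{defn}[\cite{IPR}]
A von Neumann coupling of discrete groups $\Gamma$ and $\Lambda$ is a trace-preserving action of $\Gamma \times \Lambda$ on a non-zero semi-finite von Neumann algebra $(\M, \Tr)$ for which each of the two groups has a fundamental domain of finite trace. When a coupling exists, the groups are called von Neumann equivalent, and one writes $\Gamma \sim_{vNE} \Lambda$.
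\end{defn}

Measure equivalent groups are von Neumann equivalent, and so are groups with isomorphic group von Neumann algebras.

Proper proximality, which is due to Boutonnet, Ioana, and Peterson \cite{BIP}, is a strong form of non-amenability. It asks that $(\ell^\infty \Gamma / c_0 \Gamma)^{\Gamma_r}$, the fixed point algebra for right translation, carry no state that is invariant under left translation. The purpose of this article is to give a simpler proof of the main result of \cite{IPR}.

\begin{thm}[{\cite[Theorem 1.3]{IPR}}]\label{thm:main}
Let $\Gamma$ and $\Lambda$ be von Neumann equivalent groups. If one of them is properly proximal, then so is the other.
\end{thm}

The proof in \cite{IPR} induces actions on compact convex sets by means of operator space tensor products. Its main step \cite[Lemma 6.7]{IPR} compares the maps attached to two $\Lambda$-fundamental domains $q$ and $r$. These projections need not be conjugate in $\M$. The authors therefore construct an isomorphism $\M \rtimes \Lambda \cong \mathcal B(\ell^2 \Lambda) \ovt \M^\Lambda$, show that $q$ and $r$ become conjugate by a unitary in $L\Lambda \ovt \M^\Lambda$, and approximate this unitary using Kaplansky's density theorem. To our knowledge, this has been the only proof for general couplings. For groups with isomorphic von Neumann algebras there is a second proof, by Ding, Kunnawalkam Elayavalli, and Peterson \cite[Theorem 6.4]{DKP}, which uses Magajna's theory of strong operator bimodules. The measure equivalence case is treated directly in the appendix of \cite{IPR}, and is extended to groupoids in \cite{FT}.

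We keep the outline of \cite{IPR}, which is to compare two fundamental domains and then integrate over $\M^\Gamma$, but we do not conjugate $q$ to $r$. We use instead the $\Lambda$-invariant contractions
\[
v_t = \sum_{s \in \Lambda} \sigma_{st}(r) \sigma_s(q), \qquad t \in \Lambda,
\]
which already lie in $\M$. Each $v_t$ intertwines the two partitions of unity up to right translation by $t$, and their finite sums approximate $1$ in $L^2(\M^\Lambda)$. The comparison then reduces to one identity and the Cauchy-Schwarz inequality. We also transfer invariant states in place of inducing actions, and this removes the need for operator spaces. The whole proof is contained in Sections~\ref{sec:fd} and \ref{sec:states}, and it depends on no result from the articles above.

Several ingredients have earlier sources. The embeddings $\theta_q$ below and the facts in Lemma~\ref{lem:fd} come from \cite[Section 4]{IPR}. Functions of the form $\gamma \mapsto \Tr(q \sigma_\gamma(\theta_q(f)))$ were used by Ishan \cite{Is} to induce multipliers. Cutting one fundamental domain by finitely many translates of another is familiar from measure equivalence, and appears for von Neumann couplings in Battseren's work on exactness \cite{Ba}. Controlling an error term by testing it only against bounded vectors is in the spirit of \cite{DKP}.

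Amenability, the Haagerup property, and property (T) are also shown to be invariants in \cite[Theorem 1.2]{IPR}. For completeness we recover this in an appendix, which plays no role in the proof of Theorem~\ref{thm:main}.

\section{Preliminaries and notation}

\subsection{Trace-preserving actions}

Throughout, $\M$ is a non-zero von Neumann algebra with a faithful normal semi-finite trace $\Tr$, and $\| x \|_2 = \Tr(x^*x)^{1/2} \in [0, \infty]$ for $x \in \M$. Groups are discrete, and actions on $\M$ are trace-preserving and denoted by $\sigma$. We write $\M^\Gamma$ for the fixed point algebra of an action of $\Gamma$, and $\sigma^0$ for the Koopman representation on $L^2(\M) = L^2(\M, \Tr)$. The action is mixing if all matrix coefficients of $\sigma^0$ belong to $c_0 \Gamma$.

\subsection{Properly proximal groups}

For $f \in \ell^\infty \Gamma$ and $g, \gamma \in \Gamma$ we set $(L_g f)(\gamma) = f(g^{-1} \gamma)$ and $(R_g f)(\gamma) = f(\gamma g)$. The unital $C^*$-algebra
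\[
\bS(\Gamma) = \{ f \in \ell^\infty \Gamma \mid R_g f - f \in c_0 \Gamma \text{ for all } g \in \Gamma \}
\]
is invariant under left translation, and $\bS(\Gamma)/c_0 \Gamma = (\ell^\infty \Gamma / c_0 \Gamma)^{\Gamma_r}$. Thus $\Gamma$ fails to be properly proximal precisely when $\bS(\Gamma)$ has a left-invariant state that vanishes on $c_0 \Gamma$.

\begin{rem}
This is the definition with which Theorem~\ref{thm:main} is stated in \cite{IPR}, and it is the only one we use. For infinite $\Gamma$ there is also a dynamical formulation \cite[Theorem 4.3]{BIP}: some compact $\Gamma$-space $X$ with no invariant probability measure carries a probability measure $\eta$ such that $\gamma g \eta - \gamma \eta \to 0$ weak$^*$ as $\gamma \to \infty$, for each $g \in \Gamma$. The two are easily seen to agree. Given $X$ and $\eta$, integration against the measures $\gamma \eta$ defines a unital positive equivariant map $C(X) \to \bS(\Gamma)$, so $\bS(\Gamma)$ has no invariant state. Conversely, take $X$ to be the spectrum of $\bS(\Gamma)$ and $\eta$ to be evaluation at $e$, and note that an invariant state must vanish on $c_0 \Gamma$ as $\Gamma$ is infinite.

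The convention adopted for finite groups does not affect Theorem~\ref{thm:main}. Indeed, if $p$ and $q$ are the fundamental domains in a coupling, then $|\Gamma| \Tr(p) = \Tr(1) = |\Lambda| \Tr(q)$, so the groups are both finite or both infinite.
\end{rem}

\section{Comparing fundamental domains}\label{sec:fd}

Given a fundamental domain $q$ for an action $\Lambda \actson (\M, \Tr)$, we write $q_s = \sigma_s(q)$ for $s \in \Lambda$. These projections are pairwise orthogonal, and each of them is again a fundamental domain. The formula
\[
\theta_q(f) = \sum_{s \in \Lambda} f(s) q_s
\]
defines a unital $*$-homomorphism $\theta_q: \ell^\infty \Lambda \to \M$ with $\theta_q \circ L_t = \sigma_t \circ \theta_q$ for $t \in \Lambda$. If $\alpha$ is an automorphism of $\M$ commuting with $\Lambda$, then $\alpha(q)$ is a fundamental domain and $\alpha \circ \theta_q = \theta_{\alpha(q)}$.

\begin{lem}\label{lem:fd}
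Let $q$ and $r$ be fundamental domains for an action $\Lambda \actson (\M, \Tr)$.
\begin{enumerate}[$($i$)$]
\item\label{item:norm} For $x \in \M^\Lambda$ we have $\| xq \|_2 = \| rx \|_2 = \| xr \|_2$.
\item\label{item:state} If $\Tr(q) < \infty$, then $\tau_\Lambda(x) = \Tr(qx)/\Tr(q)$ defines a faithful normal state on $\M^\Lambda$. It does not depend on $q$, and it is preserved by every trace-preserving automorphism of $\M$ that commutes with $\Lambda$.
\item\label{item:mixing} The action of $\Lambda$ is mixing.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\sigma_{s^{-1}}$ to the term indexed by $s$, we obtain
\[
\| xq \|_2^2 = \sum_{s \in \Lambda} \| r_s x q \|_2^2 = \sum_{s \in \Lambda} \| r x q_{s^{-1}} \|_2^2 = \| rx \|_2^2.
\]
Together with the case $q = r$, this gives (\ref{item:norm}).

It follows that $\tau_\Lambda(x^*x) = \| xq \|_2^2 / \| q \|_2^2$ does not depend on $q$. Invariance under an automorphism $\alpha$ as in (\ref{item:state}) is seen by replacing $q$ with $\alpha^{-1}(q)$. If $\tau_\Lambda(x^*x) = 0$, then $xq_s = \sigma_s(xq) = 0$ for all $s$, and so $x = 0$.

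Finally, $L^2(\M)$ is the orthogonal sum of the subspaces $q_t L^2(\M)$, and $\sigma_s^0$ carries $q_t L^2(\M)$ onto $q_{st} L^2(\M)$. This gives (\ref{item:mixing}).
\end{proof}

For an action of $\Gamma \times \Lambda$ we consider the norm-closed subspace
\[
\Mmix = \{ z \in \M \mid \sigma_\gamma(z) \to 0 \text{ ultraweakly as } \gamma \to \infty \text{ in } \Gamma \}.
\]

\begin{lem}\label{lem:compare}
Let $\Gamma \times \Lambda \actson (\M, \Tr)$ be an action whose restriction to $\Gamma$ is mixing, and let $q$ and $r$ be $\Lambda$-fundamental domains of finite trace.
\begin{enumerate}[$($i$)$]
\item\label{item:c0} If $x \in \M$ and $f \in c_0 \Lambda$, then $x \theta_q(f) \in \Mmix$.
\item\label{item:S} If $f \in \bS(\Lambda)$, then $\theta_r(f) - \theta_q(f) \in \Mmix$.
\end{enumerate}
\end{lem}

\begin{proof}
The normal functionals $\Tr(a \, \cdot \,)$, where $a \in q_s \M q_u$ and $s, u \in \Lambda$, separate the points of $\M$, and hence span a norm-dense subspace of $\M_*$. To prove that $z \in \Mmix$ it therefore suffices to show that $\Tr(a \sigma_\gamma(z)) \to 0$ for each such $a$. When $\| z \|_2 < \infty$ this holds by mixing. This proves (\ref{item:c0}) for finitely supported $f$, and the general case follows by norm approximation.

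We turn to (\ref{item:S}), where we may assume $\| f \|_\infty \leq 1$. For $t \in \Lambda$ set
\[
v_t = \sum_{s \in \Lambda} r_{st} q_s.
\]
The summands are contractions with pairwise orthogonal left supports and pairwise orthogonal right supports, so the sum converges strongly. They are permuted by $\Lambda$, so $v_t \in \M^\Lambda$. We have
\[
v_t q = r_t q \qquad \text{and} \qquad \theta_r(f) v_t = \sum_{s \in \Lambda} f(st) r_{st} q_s = v_t \theta_q(R_t f).
\]
Fix $\varepsilon > 0$. Since $\sum_t \| r_t q \|_2^2 = \Tr(q) < \infty$, there is a finite set $F \subset \Lambda$ for which the element $y = 1 - \sum_{t \in F} v_t \in \M^\Lambda$ satisfies
\[
\| yq \|_2^2 = \sum_{t \notin F} \| r_t q \|_2^2 < \varepsilon^2.
\]
Multiplying $\theta_r(f)$ on the right, and $\theta_q(f)$ on the left, by $1 = \sum_{t \in F} v_t + y$ gives
\begin{equation}\label{eq:identity}
\theta_r(f) - \theta_q(f) = \sum_{t \in F} v_t \theta_q(R_t f - f) + z, \qquad \text{where } z = \theta_r(f) y - y \theta_q(f).
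\end{equation}
The finite sum lies in $\Mmix$ by (\ref{item:c0}). To estimate $z$, take $a \in q_s \M q_u$ and $\gamma \in \Gamma$. The projections $q' = \sigma_{\gamma^{-1}}(q_u)$ and $q'' = \sigma_{\gamma^{-1}}(q_s)$ are $\Lambda$-fundamental domains, so the Cauchy-Schwarz inequality and Lemma~\ref{lem:fd}(\ref{item:norm}) give
\begin{align*}
| \Tr(a \sigma_\gamma(z)) | = | \Tr(a \sigma_\gamma(q' z q'')) |
&\leq \| a \|_2 \| q' z q'' \|_2 \\
&\leq \| a \|_2 \left( \| y q'' \|_2 + \| q' y \|_2 \right) = 2 \| a \|_2 \| yq \|_2.
\end{align*}
By (\ref{eq:identity}) we conclude that
\[
\limsup_{\gamma \to \infty} \left| \Tr \big( a \sigma_\gamma( \theta_r(f) - \theta_q(f) ) \big) \right| \leq 2 \varepsilon \| a \|_2,
\]
and letting $\varepsilon \to 0$ proves (\ref{item:S}).
\end{proof}

\section{Transferring invariant states via von Neumann couplings}\label{sec:states}

We prove a one-sided statement. It contains \cite[Theorem 6.9]{IPR}, where the state $\tau$ is required to be a normal trace.

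\begin{thm}\label{thm:onesided}
Let $\Gamma \times \Lambda \actson (\M, \Tr)$ be an action. Assume that the action of $\Gamma$ is mixing, that $\Lambda$ has a fundamental domain $q$ of finite trace, and that $\Lambda$ preserves a state $\tau$ on $\M^\Gamma$. Then proper proximality of $\Lambda$ implies proper proximality of $\Gamma$.
\end{thm}

\begin{proof}
Suppose $\Gamma$ is not properly proximal, and let $m$ be a left-invariant state on $\bS(\Gamma)$ that vanishes on $c_0 \Gamma$. For $f \in \bS(\Lambda)$ and $\omega \in \M_*$ define $f_\omega \in \ell^\infty \Gamma$ by
\[
f_\omega(\gamma) = \omega( \sigma_\gamma( \theta_q(f) ) ).
\]
If $g \in \Gamma$, then by Lemma~\ref{lem:compare}(\ref{item:S}) we have
\[
f_\omega(\gamma g) - f_\omega(\gamma) = \omega \big( \sigma_\gamma( \theta_{\sigma_g(q)}(f) - \theta_q(f) ) \big) \to 0 \qquad \text{as } \gamma \to \infty.
\]
Thus $f_\omega \in \bS(\Gamma)$. Since $\| f_\omega \|_\infty \leq \| \omega \| \| f \|_\infty$ and $\M = (\M_*)^*$, the formula
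\[
\omega( \Phi(f) ) = m(f_\omega), \qquad \omega \in \M_*,
\]
defines a unital positive linear map $\Phi: \bS(\Lambda) \to \M$.

For $g \in \Gamma$ we have $f_{\omega \circ \sigma_g} = L_{g^{-1}} f_\omega$, so invariance of $m$ shows that $\Phi$ takes values in $\M^\Gamma$. For $t \in \Lambda$ we have $(L_t f)_\omega = f_{\omega \circ \sigma_t}$, so $\Phi \circ L_t = \sigma_t \circ \Phi$. If $f \in c_0 \Lambda$, then $f_\omega \in c_0 \Gamma$ by Lemma~\ref{lem:compare}(\ref{item:c0}), so $\Phi(f) = 0$. Hence $\tau \circ \Phi$ is a left-invariant state on $\bS(\Lambda)$ that vanishes on $c_0 \Lambda$, and $\Lambda$ is not properly proximal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a von Neumann coupling of $\Gamma$ and $\Lambda$. By Lemma~\ref{lem:fd} applied to $\Gamma$, the action of $\Gamma$ is mixing and the state $\tau_\Gamma$ on $\M^\Gamma$ is $\Lambda$-invariant. So Theorem~\ref{thm:onesided} applies, and by symmetry it also applies with the two groups interchanged.
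\end{proof}

\appendix

\section{Amenability, the Haagerup property, and property (T)}

The arguments here for the last two properties are condensed versions of known ones. The induced positive definite functions are those of \cite{Is}, and the treatment of property (T) follows \cite[Proposition 6.15]{IPR}.

We use the following standard facts about countable groups. The Haagerup property means that some sequence of normalized positive definite functions in $c_0$ converges pointwise to $1$. On a group with property (T), normalized positive definite functions that converge pointwise to $1$ do so uniformly \cite{BHV}. A group has property (T) provided that each of its unitary representations with almost invariant vectors has a non-zero finite-dimensional subrepresentation \cite[Theorem 1]{BV}.

\begin{thm}[{\cite[Theorem 1.2]{IPR}}]
Let $\Gamma$ and $\Lambda$ be von Neumann equivalent countable groups. If one of them is amenable, has the Haagerup property, or has property (T), then the same holds for the other.
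\end{thm}

\begin{proof}
Fix a coupling $(\M, \Tr)$ and a $\Lambda$-fundamental domain $q$, and scale the trace so that $\Tr(q) = 1$. If $m$ is a left-invariant mean on $\ell^\infty \Gamma$, then the map $\Phi$ from the proof of Theorem~\ref{thm:onesided} is defined on all of $\ell^\infty \Lambda$, and $\tau_\Gamma \circ \Phi$ is a left-invariant mean. This settles amenability.

Given a unitary representation $\pi: \Lambda \to \mathcal U(\mathcal H)$, let $\mathcal E$ be the space of bounded right $\mathcal M$-modular operators $V: L^2(\M) \to L^2(\M) \ovt \mathcal H$ such that $V \sigma_s^0 = (\sigma_s^0 \otimes \pi(s)) V$ for all $s \in \Lambda$. This space is closed in the weak operator topology, and $\Gamma$ acts on it by $\gamma \cdot V = (\sigma_\gamma^0 \otimes 1) V \sigma_{\gamma^{-1}}^0$. For $V, W \in \mathcal E$ and $T \in \mathcal B(\mathcal H)$, the operator $W^*(1 \otimes T)V$ commutes with right multiplication and so belongs to $\M$. For $s \in \Lambda$ and $\gamma \in \Gamma$ we have
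\begin{equation}\label{eq:equivariance}
\begin{aligned}
\sigma_s( W^* (1 \otimes T) V ) &= W^* (1 \otimes \pi(s) T \pi(s)^*) V, \\
\sigma_\gamma( W^* (1 \otimes T) V ) &= (\gamma \cdot W)^* (1 \otimes T) (\gamma \cdot V).
\end{aligned}
\end{equation}
In particular $W^*V \in \M^\Lambda$, and by Lemma~\ref{lem:fd}(\ref{item:state}) the formula $\langle V, W \rangle = \tau_\Lambda(W^*V) = \langle Vq, Wq \rangle$ defines a $\Gamma$-invariant inner product on $\mathcal E$.

A unit vector $\xi \in \mathcal H$ gives an isometry $V_\xi \in \mathcal E$ by $V_\xi \zeta = \sum_s q_s \zeta \otimes \pi(s) \xi$. Put $\varphi(s) = \langle \pi(s) \xi, \xi \rangle$. Since $V_\xi q = q \otimes \xi$, we have
\[
\hat \varphi(\gamma) := \langle \gamma \cdot V_\xi, V_\xi \rangle = \sum_{s \in \Lambda} \varphi(s) \Tr( q \sigma_\gamma(q_s) ) = \Tr( q \sigma_\gamma( \theta_q(\varphi) ) ).
\]
So $\hat \varphi$ is a normalized positive definite function on $\Gamma$. The weights $\Tr(q \sigma_\gamma(q_s))$ are non-negative and sum to $1$, so if $\varphi_n \to 1$ pointwise, then $\hat \varphi_n \to 1$ pointwise. If $\varphi \in c_0 \Lambda$, then $\hat \varphi \in c_0 \Gamma$ by Lemma~\ref{lem:compare}(\ref{item:c0}). Hence the Haagerup property passes from $\Lambda$ to $\Gamma$.

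Now assume that $\Gamma$ has property (T) and that $\pi$ has almost invariant vectors. We can then choose $\xi$ with ${\rm Re} \, \hat \varphi \geq 1/2$ on all of $\Gamma$. In the weak operator topology, the closed convex hull of $\Gamma \cdot V_\xi$ is compact and the inner product norm $V \mapsto \| Vq \|$ is lower semi-continuous. This norm therefore has a unique minimizer $V$ in the hull. Then $V$ is fixed by $\Gamma$, and $V \neq 0$ because ${\rm Re} \langle V, V_\xi \rangle \geq 1/2$. By (\ref{eq:equivariance}) and Lemma~\ref{lem:fd}(\ref{item:state}),
\[
T \mapsto \tau_\Gamma( V^* (1 \otimes T) V )
\]
is a well-defined, non-zero, positive normal functional on $\mathcal B(\mathcal H)$ that is invariant under conjugation by $\pi(\Lambda)$. Its density is a non-zero positive compact operator commuting with $\pi$, and the eigenspace of a non-zero eigenvalue is a finite-dimensional subrepresentation. Hence $\Lambda$ has property (T).
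\end{proof}

\begin{thebibliography}{DKEP23}

\bibitem[Bat23]{Ba}
B.-O. Battseren, \emph{Von Neumann equivalence and group exactness}, J. Funct. Anal. \textbf{284} (2023); arXiv:2202.13872.

\bibitem[BHV08]{BHV}
B. Bekka, P. de la Harpe, and A. Valette, \emph{Kazhdan's property (T)}, New Mathematical Monographs, vol.~11, Cambridge University Press, 2008.

\bibitem[BV93]{BV}
M. E. B. Bekka and A. Valette, \emph{Kazhdan's property (T) and amenable representations}, Math. Z. \textbf{212} (1993), 293--299.

\bibitem[BIP21]{BIP}
R. Boutonnet, A. Ioana, and J. Peterson, \emph{Properly proximal groups and their von Neumann algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 445--482.

\bibitem[DKEP23]{DKP}
C. Ding, S. Kunnawalkam Elayavalli, and J. Peterson, \emph{Properly proximal von Neumann algebras}, Duke Math. J. \textbf{172} (2023), 2821--2894.

\bibitem[FQT26]{FT}
A. Fern\'andez Quero and K. Toyosawa, \emph{Properly proximal countable measured groupoids}, preprint, 2026; arXiv:2609.01253.

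\bibitem[Gro93]{Gr93}
M. Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser., vol.~182, Cambridge University Press, 1993.

\bibitem[Ish24]{Is}
I. Ishan, \emph{On von Neumann equivalence and group approximation properties}, Groups Geom. Dyn. \textbf{18} (2024), 737--747.

\bibitem[IPR19]{IPR}
I. Ishan, J. Peterson, and L. Ruth, \emph{Von Neumann equivalence and properly proximal groups}, arXiv:1910.08682.

\end{thebibliography}

\end{document}
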